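\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\sph}{\widehat{\C}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{Slow matings of continuum random trees converge to Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

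\begin{abstract}
Fix $\gamma\in(0,2)$. We glue the two sides of a strip of width $\ep$ according to the laminations of two Brownian motions with correlation $-\cos(\pi\gamma^2/4)$, and uniformize. We show that, as $\ep\to0$, the uniformizing map converges in probability to space-filling $\SLE_{16/\gamma^2}$ parameterized by the area of a $\gamma$-quantum cone. The mating of trees of Duplantier, Miller, and Sheffield is thus a limit of slow matings in the sense of complex dynamics. For two independent compact continuum random trees glued to an annulus, we show that the contour of the embedded tree converges almost surely to $\SLE_8$ on the $\sqrt2$-quantum sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

A continuous function $X$ on an interval defines an equivalence relation, in which $s\sim_X t$ if $X_s=X_t=\min_{[s,t]}X$. The quotient is a tree. When $X$ is a Brownian excursion, this tree is the continuum random tree (CRT) and $\sim_X$ is called the Brownian lamination.

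Fix $\gamma\in(0,2)$. Let $Z=(L,R)$ be a two-sided planar Brownian motion with $Z_0=0$, whose coordinates have equal variance and correlation $-\cos(\pi\gamma^2/4)$. Duplantier, Miller, and Sheffield \cite{DMS} proved that the quotient of $\R$ by both $\sim_L$ and $\sim_R$ has a canonical conformal structure. Once this space is identified with $\C$, the quotient map $\eta$ is a space-filling Schramm--Loewner evolution ($\SLE$) with parameter $\kappa'=16/\gamma^2$. It sends Lebesgue measure to the area measure of an independent $\gamma$-Liouville quantum gravity (LQG) surface. Their proof shows that $Z$ determines $\eta$ up to an affine map, but does not say how.

This construction is called the \emph{mating of trees}, after the operation in complex dynamics which glues two Julia sets together. In that subject there is a standard analytic recipe for the conformal structure, known as \emph{slow mating} \cite{Mil,BEK}. One glues the two sets to the two sides of an annulus, uniformizes, and lets the modulus of the annulus tend to $0$. The recipe makes sense for CRTs. The usual tool for proving that it converges, Thurston's pullback map, does not, since there is no dynamical system (see \cite[Section~2.3]{DMS}). Gwynne, Holden, and Sun ask in \cite[Problem~6.10]{GHS} for an analytic treatment of the welding of two CRTs. Two kinds of results are known.
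\begin{itemize}
\item Lin and Rohde \cite{Lin,LR} showed that a \emph{single} Brownian lamination can be conformally welded. This is what makes the slow mating of positive width well defined. As far as we recall, the idea of mating two CRTs slowly is also theirs, and we claim no credit for it.
\item One can replace the two trees by a planar map and use a discrete embedding. Convergence to LQG was proved for the Tutte embedding of the mated-CRT map by Gwynne, Miller, and Sheffield \cite{GMS21}, and for the Smith embedding in \cite{BGS}. For circle packing and Riemann uniformization, see the work of Holden and Yu \cite{HY} and its companion papers. These results rest on an ergodic theory for scale-free configurations of cells.
\end{itemize}
In a slow mating the trees are not discretized, and all of the identifications in both laminations are made exactly. We show that slow matings converge, and that their limit is the mating of \cite{DMS}, for every $\gamma\in(0,2)$.

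\subsection{Main results}

Let $S_\ep=\{x+iy:x\in\R,\ 0\le y\le\ep\}$. Define an equivalence relation $\approx$ on $S_\ep$ by
\begin{equation}\label{eq:glue}
s\approx t\ \text{ if } s\sim_R t,\qquad s+i\ep\approx t+i\ep\ \text{ if } s\sim_L t.
\end{equation}
Interior points are equivalent only to themselves. Let $\eta$ be the space-filling $\SLE_{\kappa'}$ on a $\gamma$-quantum cone which is encoded by $Z$, so that $\eta(0)=0$. We write $d$ for the chordal metric on the Riemann sphere $\sph$.

\begin{theorem}\label{thm:plane}
Fix $\gamma\in(0,2)$. Almost surely, for every $\ep>0$ there is a unique continuous surjection $f_\ep\colon S_\ep\to\C$ which is holomorphic in the interior of $S_\ep$, has the classes of $\approx$ as its fibers, and satisfies $f_\ep(0)=0$ and $f_\ep(1)=1$. Moreover,
\[
\sup_{z\in S_\ep} d\!\left(f_\ep(z),\frac{\eta(\re z)}{\eta(1)}\right)\to0\quad\text{in probability as }\ep\to0.
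\]
\end{theorem}

In particular, the image under $f_\ep$ of Lebesgue measure on $\R$ converges to the LQG area measure.

Our second result concerns the compact setting, which is the direct analog of the one in complex dynamics. Let $L^\circ,R^\circ$ be independent Brownian excursions on $[0,1]$. By \cite{MS19} they encode a unit area $\sqrt2$-quantum sphere together with a space-filling $\SLE_8$ loop $\eta^\circ\colon\R/\Z\to\sph$. We choose the embedding in which $\eta^\circ$ sends $0,1/3,2/3$ to $\infty,0,1$. Define $\approx$ on the annulus $S_\ep/\Z$ by \eqref{eq:glue}, with $L^\circ,R^\circ$ in place of $L,R$.

\begin{theorem}\label{thm:sphere}
Almost surely, for every $\ep>0$ there is a unique continuous surjection $f^\circ_\ep\colon S_\ep/\Z\to\sph$ which is holomorphic in the interior, has the classes of $\approx$ as its fibers, and sends $0,1/3,2/3$ to $\infty,0,1$. As $\ep\to0$, we have $\sup_z d(f_\ep^\circ(z),\eta^\circ(\re z))\to0$ in probability, and
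\[
\sup_{t\in\R/\Z}d(f_\ep^\circ(t),\eta^\circ(t))\to0\quad\text{almost surely.}
\]
\end{theorem}

These theorems define the conformal welding of two CRTs in purely analytic terms, and show that the object so defined exists and is the expected one. Our proof of convergence uses the main theorem of \cite{DMS}. It is therefore not an independent proof of that theorem, which a complete answer to \cite[Problem~6.10]{GHS} would require. It also gives no rate of convergence.

\subsection{Outline and proof strategy}

Section~\ref{sec:prelim} lists the results that we quote, and Section~\ref{sec:construct} constructs the slow mating. Sections~\ref{sec:test} and~\ref{sec:main} contain the estimates. Theorem~\ref{thm:plane} is proved in Section~\ref{sec:plane} and Theorem~\ref{thm:sphere} in Section~\ref{sec:sphere}.

We study the map $\psi_\ep$ defined by $\psi_\ep(f_\ep(z))=\eta(\re z)$. It is a continuous self-map of the sphere with connected fibers, and we need to show that it is close to a linear map. Cut the strip into squares of side $\ep$, and call the images under $\eta$ of their bases \emph{cells}. We approximate $\psi_\ep$ by a Sobolev map whose energy on the $n$th square is at most a Brownian functional $W_n$ times the squared diameter of the $n$th cell.

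The law of $W_n$ is easy to control at a fixed \emph{time}, whereas the energy depends on its law at a fixed \emph{point of the plane}. Passing from the first to the second is our main estimate. Transfers from quantum time to Lebesgue measure, using the fact that space-filling $\SLE$ fills Euclidean balls \cite{GHM}, also appear in \cite{GMS21} and \cite{KMS}.

The energy bound makes the maps $\psi_\ep$ tight. Given a subsequential limit $\psi$, we push $\partial\psi\cdot\bar\partial\psi$ forward by $\psi$ to obtain a complex measure $\fm$. Rotating the configuration in a small ball by a quarter turn leaves the slow mating there unchanged, and so changes the sign of $\fm$ in that ball. It changes the law of the whole configuration very little. Hence the two-point function of $\fm$ vanishes, $\fm=0$, and $\psi$ is conformal. Rotational symmetry also identifies the limit in \cite{GMS21} and in the homogenization of random quasiconformal maps \cite{IM}. Here we apply it locally, and need no ergodic theorem.

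For almost sure convergence on the sphere, we twist one tree relative to the other. The slow mating is holomorphic in the twist and the width together, as in the dynamical setting \cite{BEK}, and its law does not depend on the twist. Boundary value theorems then apply.

\subsection{Notation}

We write $B(x,r)$ for an open disk, $\D=B(0,1)$, and $D=B(0,1/2)$. The area of a set $A$ is $|A|$. The constants $c,C>0$ may depend on $\gamma$ and may change from line to line. A continuous surjection $\sph\to\sph$ is \emph{monotone} if its fibers are connected. In that case preimages of connected sets are connected. Uniform limits of such maps are again monotone \cite{Why}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Welding of one tree}\label{subsec:one}

\begin{theorem}[\cite{Lin,LR}]\label{thm:LR}
Let $X$ be a Brownian excursion on $[0,1]$. Almost surely there is a conformal map $\varphi$ from $\D$ onto the complement of a dendrite $K\subset\sph$ which is H\"older continuous on $\overline\D$, and such that $\varphi(e^{2\pi is})=\varphi(e^{2\pi it})$ if and only if $s\sim_Xt$.
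\end{theorem}

As the boundary of a H\"older domain, $K$ has zero area and is Sobolev removable \cite{JS}. That is, suppose that $v$ is continuous on an open set $U$, that $v\in W^{1,2}_{\rm loc}(U\setminus K)$, and that $\nabla v\in L^2(A\setminus K)$ for each compact $A\subset U$. Then $v\in W^{1,2}_{\rm loc}(U)$. It follows that a continuous injection of $U$ which is conformal (resp.\ quasiconformal) off $K$ is conformal (resp.\ quasiconformal).

\subsection{Space-filling $\SLE$}

Let $\eta$ be a whole-plane space-filling $\SLE_{\kappa'}$ from $\infty$ to $\infty$ \cite{MS17,DMS}. Modulo time parameterization, its law is invariant under the maps $z\mapsto az+b$. A fixed point $x$ is a.s.\ visited at exactly one time $\tau_x$. Let $J(x,\rho)$ be the largest open interval containing $\tau_x$ on which $\eta$ stays in $B(x,\rho)$.

The curve is generated by a whole-plane Gaussian free field (GFF) $\wh h$, viewed modulo $2\pi(2/\gamma-\gamma/2)$. The left and right boundaries of $\eta((-\infty,\tau_x])$ are flow lines of $\wh h$ started from $x$. We need two properties of this coupling (see \cite{MS17} and \cite[Section~2]{GMS19}).
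\begin{enumerate}[(i)]
\item If $\iota$ is a rotation, there is a constant $c_\iota$ such that $\wh h\circ\iota^{-1}+c_\iota$ generates $\iota\circ\eta$. This field has the same law as $\wh h$.
\item The restriction of $\wh h$ to $B(x,2\rho)$ a.s.\ determines $\eta|_{J(x,\rho)}$ modulo parameterization. It also determines the flow lines from fixed points of $B(x,\rho)$, stopped upon leaving this ball.
\end{enumerate}

\begin{lemma}[{\cite[Proposition~3.4 and Remark~3.9]{GHM}}]\label{lem:fill}
Fix $\zeta\in(0,1)$ and $M>0$. Off an event whose probability decays faster than any power of $\delta_0$, the following holds for all $\delta\le\delta_0$. Every segment of $\eta$ in $B(0,M)$ with diameter at least $\delta^{1-\zeta}$ contains a ball of radius $\delta$.
\end{lemma}

\begin{lemma}\label{lem:segment}
There is $\xi>0$ such that $\p[B(x,\delta\rho)\not\subset\eta(J(x,\rho))]=O(\delta^\xi)$ as $\delta\to0$, uniformly in $x$ and $\rho$.
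\end{lemma}
\begin{proof}
We may take $x=0$ and $\rho=1$, and parameterize $\eta$ by Lebesgue measure with $\tau_0=0$. By \cite[Proposition~6.2]{HS}, $\p[\D\not\subset\eta([-M,M])]=O(M^{-\xi})$ for some $\xi>0$. By scaling, $B(0,\delta)\subset\eta([-\delta,\delta])$ with probability $1-O(\delta^\xi)$. By Lemma~\ref{lem:fill}, the probability that $\eta([-\delta,\delta])\not\subset\D$ decays faster than any power of $\delta$.
\end{proof}

\subsection{Liouville quantum gravity and the mating of trees}\label{subsec:lqg}

Set $Q=2/\gamma+\gamma/2$. Let $h$ be the field of a $\gamma$-quantum cone in the circle-average embedding \cite{DMS}, independent of $\wh h$. Write $\mu_h$ for its area measure and $h_r(x)$ for its average on $\partial B(x,r)$. On $\D$ we have $h=h^0-\gamma\log|\cdot|$, where $h^0$ is a whole-plane GFF with $h^0_1(0)=0$. For $t>0$, the process $h_{e^t}(0)+Qt$ is a Brownian motion with drift $Q-\gamma$ conditioned to stay positive.

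The standard moment bounds for multiplicative chaos \cite{RV}, with Markov's inequality and a union bound, give constants $a_0,c>0$ such that, off an event of probability $O(\delta^c)$,
\begin{equation}\label{eq:mass}
\delta^{a_0}\le\mu_h(B(z,\delta))\le\delta^c\ \text{ for all } z\in B(0,7/8),\qquad \mu_h(B(0,1/\delta))\le\delta^{-a_0}.
\end{equation}

From now on $\eta$ is parameterized so that $\eta(0)=0$ and $\mu_h(\eta([s,t]))=t-s$ for $s<t$. With this parameterization, a nontrivial interval which is disjoint from an interval $J$ cannot be mapped into $\eta(J)$. Hence
\begin{equation}\label{eq:once}
U\text{ open and }U\subset\eta(J)\quad\text{imply}\quad\eta^{-1}(U)\subset J.
\end{equation}
Let $L_t$ and $R_t$ be the changes, between times $0$ and $t$, in the quantum lengths of the left and right boundaries of $\eta((-\infty,t])$.

\begin{theorem}[{\cite[Theorems~1.9 and~1.11, Section~8.2]{DMS}, \cite{GHMS}}]\label{thm:DMS}
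The process $Z=(L,R)$ is a two-sided Brownian motion with correlation $-\cos(\pi\gamma^2/4)$, and it determines $\eta/\eta(1)$. Almost surely, $\eta(s)=\eta(t)$ if and only if $s$ and $t$ are joined by a finite chain of the relations $\sim_L$ and $\sim_R$.
\end{theorem}

For fixed $x,x'$, the increment $L_{\tau_{x'}}-L_{\tau_x}$ is the difference of the quantum lengths of the left flow lines from $x'$ and $x$, stopped where they merge. These two arcs lie in the part of $\eta$ between $\tau_x$ and $\tau_{x'}$. The same holds for $R$. Therefore the parameterization of $\eta$ on $J(x,\rho)$, and the increments of $Z$ there, depend on $h$ only through its restriction to $B(x,\rho)$. They are preserved by the coordinate change $h\mapsto h(a\cdot+b)+Q\log|a|$. Adding a constant to $h$ acts on $Z$ by Brownian scaling.

For $b>0$, let $r_b=\sup\{r:h_r(0)+Q\log r=\gamma^{-1}\log b\}$. Then $r_b\to\infty$ as $b\to\infty$. By \cite[Proposition~4.13]{DMS},
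\begin{equation}\label{eq:scale}
(h^b,\eta^b):=\big(h(r_b\cdot)+Q\log r_b-\gamma^{-1}\log b,\ r_b^{-1}\eta(b\,\cdot)\big)
\end{equation}
has the same law as $(h,\eta)$. Its boundary length process is $t\mapsto b^{-1/2}Z_{bt}$.

Finally, the sphere is constructed from the cone by conditioning in \cite{MS19}, which gives the following (it is used in the same way in \cite{GMS21}). On a compact interval $J\subset(0,1)$, the increments of $(L^\circ,R^\circ)$ have a law which is absolutely continuous with respect to that of the increments of $Z$ for $\gamma=\sqrt2$, up to a constant factor. The interior of $\eta^\circ(J)$ is connected. Viewed as a Riemann surface decorated by $\eta^\circ|_J$, it is the same function of these increments as in the cone.

\section{Construction of the slow mating}\label{sec:construct}

Let $\Sigma_\ep=S_\ep/\!\approx$. The images of the two sides of the strip will be called the \emph{trees}.

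\begin{proposition}\label{prop:surface}
Almost surely, for every $\ep>0$, the space $\Sigma_\ep$ has a unique structure of a Riemann surface for which the quotient map is holomorphic in the interior of $S_\ep$. It is simply connected, and in each chart the trees have zero area and are removable in the sense of Section~\ref{subsec:one}.
\end{proposition}
\begin{proof}
The relation $\approx$ is closed and saturations of compact sets are compact. Hence $\Sigma_\ep$ is Hausdorff and the quotient map is proper.

For $k\in\N$, let $(a_k,b_k)$ be the excursion interval of $R$ above level $-k$ which contains $0$. These intervals increase to $\R$. After rescaling, each excursion is a Brownian excursion; let $\varphi_k$ be the corresponding map from Theorem~\ref{thm:LR}. Then
\[
z\mapsto\varphi_k\big(\exp(2\pi i(z-a_k)/(b_k-a_k))\big)
\]
induces a homeomorphism from the open set $((a_k,b_k)\times[0,\ep))/\!\approx$ onto a Jordan domain with one slit. Define charts along the top in the same way, using the time reversal of $L$. The transition maps are homeomorphisms which are conformal off the trees, so they are conformal by removability. Removability also gives uniqueness.

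The images of $\R\times[0,\ep)$ and $\R\times(0,\ep]$ are increasing unions of simply connected open sets, and their intersection is the open strip. Thus $\Sigma_\ep$ is simply connected.
\end{proof}

By Theorem~\ref{thm:DMS}, the map $z\mapsto\eta(\re z)$ induces a continuous proper surjection $p_\ep\colon\Sigma_\ep\to\C$ with connected fibers. In particular $\Sigma_\ep$ is not compact. Let $f_\ep\colon\Sigma_\ep\to\Omega_\ep$ be the conformal map with $f_\ep(0)=0$ and $f_\ep(1)=1$ onto either $\C$ or a disk centered at $0$. We will rule out the disk in Section~\ref{sec:plane}. Set
\[
\psi_\ep=p_\ep\circ f_\ep^{-1}\ \text{ on }\Omega_\ep,\qquad\psi_\ep=\infty\ \text{ on }\sph\setminus\Omega_\ep.
\]
This is a monotone map of $\sph$ which sends $0,1,\infty$ to the distinct points $0,\eta(1),\infty$.

The degree of $\psi_\ep$ is $+1$. Indeed, consider the image of $[0,1]\times[0,\ep]$ in $\Sigma_\ep$. Its positively oriented boundary consists of the arc from $0$ to $1$ in the tree of $R$, the arc from $1$ to $0$ in the tree of $L$, and two vertical segments. The map $p_\ep$ sends this loop to the right boundary of $\eta([0,1])$ followed by the reversed left boundary. The image loop winds once counterclockwise around the interior points of $\eta([0,1])$.

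The construction is local in time. If $U$ is open and $\eta^{-1}(U)$ is contained in an interval $J$, then by removability the Riemann surface $p_\ep^{-1}(U)$ depends only on the set $\eta^{-1}(U)$ and the increments of $Z$ on $J$.

\section{Functions of finite energy}\label{sec:test}

In this section we approximate functions of the form $g\circ\psi_\ep$ by Sobolev functions. Let $\theta$ be uniform on $[0,1]$ and independent of everything else. Set
\[
t_n=\ep(n+\theta),\qquad I_n=[t_n,t_{n+1}],\qquad H_n=\eta(I_n).
\]
For $X\in\{L,R\}$ let $m=\min_{I_n}X$, and consider the two sets of levels
\[
\Big\{m\vee\min_{[t_{n+1},t_k]}X:k\ge n+1\Big\},\qquad\Big\{m\vee\min_{[t_k,t_n]}X:k\le n\Big\}.
\]
This gives four finite sets. Let $N_n$ be the sum of their cardinalities, and let $\ep^{1/2}\ell_n$ be the smallest gap between two elements of the same set. Let $\ep^{1/6}\Gamma_n$ be the $1/3$-H\"older seminorm of $Z$ on $I_n$. Define
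\[
W_n=N_n\log(2+\Gamma_n/\ell_n).
\]
This quantity is unchanged by Brownian scaling, so its law depends on neither $n$ nor $\ep$.

The last time before $I_n$ and the first time after $I_n$ at which $X$ equals $m$ both lie in $\eta^{-1}(H_n)$. Hence \emph{$W_n$ is determined by the grid and the increments of $Z$ on any interval which contains $\eta^{-1}(H_n)$.}

\begin{lemma}\label{lem:test}
For each continuous $g\colon\C\to\R^j$ there is a continuous $u\colon\Sigma_\ep\to\R^j$ with $u\circ f_\ep^{-1}\in W^{1,2}_{\rm loc}(\Omega_\ep)$ and the following property. On each square $I_n\times[0,\ep]$, the values of $u$ lie in the convex hull of $g(H_n)$, and
\[
\int_{I_n\times[0,\ep]}|\nabla u|^2\le CW_n\diam(g(H_n))^2.
\]
\end{lemma}
\begin{proof}
By scaling we may take $\ep=1$. Write $d_n=\diam(g(H_n))$. Give the tree $\R/\!\sim_X$ the metric $X_s+X_t-2\min_{[s,t]}X$, and let $T$ be the subtree spanned by the points $t_k$. Its vertices are these points and its branch points.

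The arc of $T$ from $t_n$ to $t_{n+1}$ descends to height $m$ and then ascends. The heights of its vertices are exactly the two sets of levels above. Every point of this arc is the class of a time in $I_n$. Let $\pi$ be the nearest point retraction onto $T$. As $t$ runs through $I_n$, the point $\pi(t)$ moves monotonically along this arc, and the distance from $\pi(s)$ to $\pi(t)$ is at most $2\Gamma_n|s-t|^{1/3}$.

Define $G$ on $T$ to be $g\circ\eta$ at the vertices and affine on the edges. Set $u=G\circ\pi$ on the corresponding side of the strip, and $u=g(\eta(t_n))$ on $\{t_n\}\times[0,1]$. These definitions agree at the corners and respect $\approx$. On the boundary of the $n$th square, $u$ takes values in the convex hull of $g(H_n)$. It has total variation at most $N_nd_n$ and modulus of continuity
\[
\omega(r)\le Cd_n\min(1,\Gamma_nr^{1/3}/\ell_n).
\]
Parameterizing this boundary by arclength, we obtain
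\[
\int_0^2\!\!\int\frac{|u(s+r)-u(s)|^2}{r^2}\,ds\,dr\le N_nd_n\int_0^2\frac{\omega(r)}r\,dr\le CW_nd_n^2.
\]
Identify the square with $\overline\D$ by a fixed bi-Lipschitz map and extend $u$ harmonically. The convex hull property is preserved, and Douglas's formula bounds the energy by a constant times the double integral above. Finally, $u\circ f_\ep^{-1}$ is Sobolev across the trees by removability.
\end{proof}

\begin{lemma}\label{lem:tail}
For all $\lambda>0$ we have $\p[W_n>\lambda]\le Ce^{-c\sqrt\lambda}$.
\end{lemma}
\begin{proof}
It suffices to show that $N_n$ and $\log(2+\Gamma_n/\ell_n)$ have exponential tails. Take $\ep=1$ and $I_n=[-1,0]$. The seminorm $\Gamma_n$ has Gaussian tails. By symmetry we need only consider the first set of levels, for a standard Brownian motion $X$.

Let $\Delta_1,\Delta_2,\dots$ be the successive nonzero decrements of the sequence $\min_{[0,k]}X$, $k\ge0$. We claim that
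\begin{equation}\label{eq:dec}
\p[\Delta_{j+1}\le x\mid\Delta_1,\dots,\Delta_j]\le9\sqrt x\quad\text{for }x\le1/2.
\end{equation}
Condition on the path up to the integer time of the $j$th decrement, when it is at some height $y\ge0$ above its minimum. Let $\sigma$ be the further time that it takes to return to the minimum. Then $\Delta_{j+1}$ is the maximal descent of a new Brownian motion in time $\lfloor\sigma\rfloor+1-\sigma$. If $y=0$, this time is $1$. If $y>0$, the density $q(t)=y(2\pi t^3)^{-1/2}e^{-y^2/2t}$ of $\sigma$ satisfies $q(t)\le8q(t')$ whenever $k-1/2\le t\le k\le t'\le k+1$ with $k\in\N$. Summing over $k$ gives $\p[\lfloor\sigma\rfloor+1-\sigma\le x]\le8x$. A Brownian motion descends by at most $x$ in time $x$ with probability at most $\sqrt x$. This proves \eqref{eq:dec}.

The depth $X_0-m$ is the absolute value of a standard Gaussian, independent of the $\Delta_j$. The set of levels consists of $m$ and those of the numbers $X_0-\Delta_1-\dots-\Delta_j$, $j\ge0$, which exceed $m$. By \eqref{eq:dec}, its cardinality exceeds $j$ with probability at most $Ce^{-cj}$. Since the depth has a bounded density, the smallest gap is at most $x$ with probability at most $Ce^{-cj}+Cj\sqrt x$, for every $j$. Taking $j=\lceil\log x^{-1}\rceil$ shows that $1/\ell_n$ has a polynomial tail.
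\end{proof}

\section{Main estimate}\label{sec:main}

Define, for almost every $x\in\C$,
\[
K_\ep(x)=W_n\frac{\diam(H_n)^2}{|H_n|}\quad\text{if }x\in H_n.
\]
The integral of $K_\ep$ over $H_n$ is $W_n\diam(H_n)^2$. The purpose of this section is to bound $K_\ep$ uniformly in $\ep$.

\begin{proposition}\label{prop:main}
There are $c_0,C>0$ and events $G_\ep$ with $\p[G_\ep]\to1$, on which every cell meeting $D$ has diameter at most $\ep^{c_0}$, such that
\begin{equation}\label{eq:main}
\limsup_{\ep\to0}\E\Big[\one_{G_\ep}\int_AK_\ep(x)^4\,dx\Big]\le C|A|\quad\text{for every Borel set }A\subset D.
\end{equation}
Moreover, for each $M>0$, the sum of $W_n\diam(H_n)^2$ over the cells which meet $B(0,M)$ is tight as $\ep\to0$.
\end{proposition}

We first prove a bound which loses a small power of $\ep$. We will then apply it at the scale at which a ball contains only moderately many cells.

\begin{lemma}\label{lem:crude}
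There is $c_0>0$ such that the following holds for every $\beta>0$. Let $G_{\ep,\beta}$ be the event that every cell meeting $B(0,3/4)$ satisfies $\diam(H_n)\le\ep^{c_0}$ and $W_n\diam(H_n)^2/|H_n|\le\ep^{-\beta}$. Then $\p[G_{\ep,\beta}^c]=O(\ep^{c_0})$, where only the implicit constant depends on $\beta$.
\end{lemma}
\begin{proof}
Each cell has quantum area $\ep$. By Lemma~\ref{lem:fill} and \eqref{eq:mass}, there are constants $b_2>b_1>0$ such that, off an event of probability $O(\ep^c)$, all cells meeting $B(0,3/4)$ have diameter in $[\ep^{b_2},\ep^{b_1}]$. Indeed, a larger cell would contain a ball of quantum area greater than $\ep$, and a smaller one would lie in a ball of quantum area less than $\ep$.

Apply Lemma~\ref{lem:fill} again with $\delta_0=\ep^{b_1}$ and with $\zeta$ so small that $2b_2\zeta/(1-\zeta)\le\beta/2$. Off a further event of superpolynomially small probability, these cells satisfy $\diam(H_n)^2/|H_n|\le\ep^{-\beta/2}$.

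Next let $M=\ep^{-1/a_0}$. By Lemma~\ref{lem:segment} and \eqref{eq:mass}, off an event of probability $O(\ep^c)$ we have $\D\subset\eta(J(0,M))$ and $\mu_h(B(0,M))\le\ep^{-1}$. Then \eqref{eq:once} gives $\eta^{-1}(\D)\subset[-\ep^{-1},\ep^{-1}]$. By Lemma~\ref{lem:tail} and a union bound, $W_n\le\ep^{-\beta/2}$ for all $|n|\le\ep^{-2}+2$, again off an event of superpolynomially small probability. None of the exponents $c$ above depends on $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\step{Step 1. Setup.}
For $0<|x|\le1/2$ and $r\le|x|/2$, let $h^{x,r}=h(x+r\cdot)-h_r(x)$, restricted to $\D$. The potential of the uniform measure on a circle is constant inside the circle. It follows that $h^{x,r}$ is independent of $(h_{r'}(x))_{r\le r'\le|x|/2}$, and that
\begin{equation}\label{eq:local}
h^{x,r}\overset d=h^0-\gamma\log|1+r\cdot/x|.
\end{equation}
As $r$ decreases, $h_r(x)$ evolves as a Brownian motion in $\log r^{-1}$. By the strong Markov property, \eqref{eq:local} also holds conditionally on $r$ when $r$ is a stopping radius for this process.

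Fix $a>1$, to be chosen in Step 2. For $\lambda\ge1$ set $s=\lambda^{-a}$. Consider a field $\phi$ on $D$, an independent space-filling $\SLE_{\kappa'}$ curve $\wt\eta$, and an independent uniform offset. Parameterize the segment $\wt\eta|_{J(0,1/2)}$ by $\mu_\phi$, and cut it by a grid of mesh $s$ with the given offset from $\tau_0$. Let $F_\lambda$ be the event that
\begin{enumerate}[(i)]
\item the cell $H$ containing $0$ belongs to this segment and $\wt\eta^{-1}(H)\subset J(0,1/2)$, and
\item its weight $W$ satisfies $W\diam(H)^2/|H|\le\lambda$.
\end{enumerate}
By the locality of $W$ and Section~\ref{subsec:lqg}, this event is determined by $\phi$, $\wt\eta$, and the offset. Write $P_\lambda(\phi)$ for the probability of $F_\lambda^c$, which depends only on the law of $\phi$.

\step{Step 2. A bound for one reference field.}
Let
\[
\phi_*=h(\tfrac12+\tfrac14\cdot)+Q\log\tfrac14=h^{1/2,1/4}+Y,
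\]
where $Y$ is a nondegenerate Gaussian variable independent of $h^{1/2,1/4}$. For this field, $F_\lambda$ is a statement about the cell containing $1/2$ in the quantum cone, with mesh $s$. It holds if $G_{s,1/a}$ occurs and $B(1/2,2s^{c_0})\subset\eta(J(1/2,1/8))$. By Lemmas~\ref{lem:crude} and~\ref{lem:segment},
\[
P_\lambda(\phi_*)=O(s^{c_1}),
\]
where $c_1\in(0,1)$ does not depend on $a$. We now fix $a=10/c_1$, so that $P_\lambda(\phi_*)\le C\lambda^{-10}$.

\step{Step 3. Change of measure.}
Let $\phi$ have the law in \eqref{eq:local}, and condition $\phi_*$ on $Y=y\in[0,1]$. The two fields then differ in law by a deterministic function whose $C^1$ norm on $\D$ is bounded uniformly in $x,r,y$. Multiply this function by a smooth cutoff which equals $1$ on $D$ and is supported in $\D$. By the Cameron--Martin theorem, the law of $\phi|_D$ has a density with respect to the conditional law of $\phi_*|_D$ which is uniformly bounded in $L^2$. The Cauchy--Schwarz inequality and an average over $y$ give
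\begin{equation}\label{eq:transfer}
P_\lambda(\phi)\le CP_\lambda(\phi_*)^{1/2}\le C\lambda^{-5}.
\end{equation}

\step{Step 4. The tail of $K_\ep(x)$.}
Fix a small $\beta\le1/(2a)$. Suppose that $x\in D$, $|x|\ge\ep^{3\beta}$, and $1\le\lambda\le\ep^{-\beta}$. Then $\ep/s\le\ep^{1/2}$. Set $A_r=\exp(\gamma(h_r(x)+Q\log r))$. The variable $h_{|x|/2}(x)$ is Gaussian, with nonnegative mean and variance $\log(2/|x|)$. So if $\beta$ is small enough, then for all small $\ep$,
\[
\p[A_{|x|/2}\le\ep/s]\le\ep^{1/(128\gamma^2\beta)}\le\ep^{5\beta}\le\lambda^{-5}.
\]

Off this event, let $\rho$ be the largest $r\le|x|/2$ with $A_r=\ep/s$. It exists because $A_r\to0$ as $r\to0$. In the coordinate $(z-x)/\rho$, the measure $\mu_h$ becomes $(\ep/s)\mu_{h^{x,\rho}}$. The cells of mesh $\ep$ therefore become cells of mesh $s$ for the field $h^{x,\rho}$. Given $h$, the curve $(\eta-x)/\rho$ is a space-filling $\SLE_{\kappa'}$ modulo parameterization, and the offset of the grid from $\tau_x$ is uniform and independent of it. Since $K_\ep(x)$ is unaffected by these rescalings, \eqref{eq:transfer} yields
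\[
\p[K_\ep(x)>\lambda]\le C\lambda^{-5}\quad\text{for }1\le\lambda\le\ep^{-\beta}.
\]

\step{Step 5. Conclusion.}
Let $G_\ep=G_{\ep,\beta}$. On this event $K_\ep\le\ep^{-\beta}$ in $D$. Step 4 thus gives $\E[\one_{G_\ep}K_\ep(x)^4]\le C$ for $|x|\ge\ep^{3\beta}$. The ball $B(0,\ep^{3\beta})$ contributes at most $\pi\ep^{2\beta}$ to \eqref{eq:main}, which is therefore proved.

On $G_\ep$ with $\ep$ small, the sum in the last assertion for $M=1/4$ is at most $\int_DK_\ep$, so it is tight. For general $M$, use \eqref{eq:scale}. On $\{r_b\ge4M\}$, the sum is at most $r_b^2$ times the corresponding sum for $(h^b,\eta^b)$ with mesh $\ep/b$ and radius $1/4$. The probability of this event tends to $1$ as $b\to\infty$.
\end{proof}

\section{Convergence in the plane}\label{sec:plane}

We now prove Theorem~\ref{thm:plane}. Whenever we pass to a limit in law, we use the Skorokhod representation theorem to place copies of the configurations on one probability space, on which the variables in question converge a.s.

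\subsection{Tightness}

The following is the Courant--Lebesgue argument with a three-point condition.

\begin{lemma}\label{lem:tight}
The maps $\psi_\ep$ are tight as $\ep\to0$ for the uniform topology on $C(\sph,\sph)$.
\end{lemma}
\begin{proof}
View $\sph$ as the unit sphere in $\R^3$, and fix a small $\sigma>0$. Choose a Lipschitz map $g\colon\C\to\R^3$ which is within $\sigma/2$ of the inclusion and is constant outside some ball $B(0,M)$. Let $u$ be given by Lemma~\ref{lem:test}. Then $v=u\circ f_\ep^{-1}$ is constant outside a compact subset of $\Omega_\ep$, so it extends to a continuous Sobolev map on $\sph$.

The cells meeting $B(0,M)$ shrink uniformly as $\ep\to0$. Combining this with Proposition~\ref{prop:main}, there is $\Lambda=\Lambda(\sigma)$ such that for small $\ep$, with probability at least $1-\sigma$, we have $|v-\psi_\ep|\le\sigma$ and $\int|\nabla v|^2\le\Lambda$. We work on this event, and assume also that $0,\eta(1),\infty$ are at mutual distances greater than $10\sigma$. The probability of the last condition tends to $1$ as $\sigma\to0$.

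Integration in polar coordinates gives $\delta=\delta(\sigma,\Lambda)>0$ with the following property. Each $w\in\sph$ is the center of a spherical disk $V$, of radius in $(\delta,\sigma)$, such that $v(\partial V)$ has diameter at most $\sigma$. Then $\psi_\ep(\partial V)$ lies in a closed spherical disk $V'$ of radius $3\sigma$.

The set $\psi_\ep^{-1}(\sph\setminus V')$ is connected and disjoint from $\partial V$. It contains at least two of the points $0,1,\infty$, while $V$ contains at most one. Hence it is disjoint from $V$, which means that $\psi_\ep(V)\subset V'$. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

Let $\psi$ be the limit in law of $\psi_{\ep_k}$ along a sequence $\ep_k\to0$. It is monotone, has degree $1$, and fixes $0$ and $\infty$.

\begin{lemma}\label{lem:energy}
Almost surely $\psi\in W^{1,2}(\psi^{-1}(D))$. The measure $\fe(A)=\int_{\psi^{-1}(A)}|\nabla\psi|^2$ on $D$ satisfies $\E[\fe(B)^4]\le C|B|^4$ for each ball $B\subset D$, and it is a.s.\ absolutely continuous.
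\end{lemma}
\begin{proof}
Passing to a subsequence, we may assume that $G_{\ep_k}$ holds for all large $k$. Let $v_k=u\circ f_{\ep_k}^{-1}$, with $u$ as in Lemma~\ref{lem:test} for $g(z)=z$. Let $B\subset D$ be a ball, and let $V$ be open and relatively compact in $\psi^{-1}(B)$.

For large $k$, each square whose image meets $V$ has its cell inside $B$. Hence $v_k\to\psi$ uniformly on $V$, and $\int_V|\nabla v_k|^2\le C\int_BK_{\ep_k}$. Lower semicontinuity of the energy gives $\fe(B)\le C\liminf_k\int_BK_{\ep_k}$. H\"older's inequality, Fatou's lemma, and \eqref{eq:main} now give the first two assertions.

The functions $x\mapsto\fe(B(x,r))/(\pi r^2)$ converge to $\fe$ as measures when $r\to0$. By Fatou's lemma, they are a.s.\ bounded in $L^4_{\rm loc}(D)$ along a subsequence. So $\fe$ has a density.
\end{proof}

\subsection{Local rotations}

Define a finite complex measure on $D$ by
\[
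\fm(A)=\int_{\psi^{-1}(A)}\partial\psi\cdot\bar\partial\psi.
\]
Then $|\fm|\le\fe$. The measure $\fm$ does not change if $\psi$ is precomposed with a conformal map. The integrand changes sign if $\psi$ is postcomposed with a rotation by $\pi/2$.

Fix distinct points $x,x'\in D\setminus\{0\}$. Let $\iota_x(z)=x+i(z-x)$, and let $\iota_{x'}$ be the identity.

\begin{lemma}\label{lem:couple}
Fix $\alpha>0$. For all sufficiently small $r$ there are a coupling of two copies $(h,\eta)$, $(h',\eta')$ of the model and an event $E$ with $\p[E]\ge1-\alpha$, on which the following holds. For each $\ep>0$ and $y\in\{x,x'\}$ there is a conformal bijection
\[
g_\ep\colon\psi_\ep^{-1}(B(y,r))\to(\psi'_\ep)^{-1}(B(y,r))\quad\text{with}\quad\psi'_\ep\circ g_\ep=\iota_y\circ\psi_\ep.
\]
Here $\psi_\ep'$ denotes the map associated with the second copy.
\end{lemma}
\begin{proof}
Let $\mathcal X=(h,\wh h)$ and $\mathcal X^\iota=(h\circ\iota_x^{-1},\wh h\circ\iota_x^{-1}+c_{\iota_x})$. Fix the additive constant of $\wh h$ by requiring its average on $\partial\D$ to lie in $[0,2\pi(2/\gamma-\gamma/2))$. Choose $r_1$ so that the closed balls of radius $r_1$ about $x$ and $x'$ are disjoint and lie in $D\setminus\{0\}$.

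Condition on $\mathcal X$ outside $B(x,r_1)$. Inside this ball, each of the two fields is a zero-boundary GFF plus a harmonic function. The law of the first summand is rotation invariant. So the conditional laws of $\mathcal X$ and $\mathcal X^\iota$ in the ball differ by a shift by a pair of smooth functions.

Multiply these functions by the cutoff which is $1$ on $B(x,2\rho)$, is $0$ off $B(x,\sqrt\rho)$, and is affine in $\log|\cdot-x|$ in between. The products have Dirichlet energy $O(1/\log\rho^{-1})$. By the Cameron--Martin theorem and dominated convergence, the total variation distance between the laws of
\[
(\mathcal X|_{B(x,2\rho)},\mathcal X|_{B(x',2\rho)})\quad\text{and}\quad(\mathcal X^\iota|_{B(x,2\rho)},\mathcal X|_{B(x',2\rho)})
\]
tends to $0$ with $\rho$. For a small fixed $\rho$, we can thus couple $\mathcal X$ with a copy $\mathcal X'$ so that, with probability at least $1-\alpha/2$, we have $\mathcal X'=\mathcal X^\iota$ on $B(x,2\rho)$ and $\mathcal X'=\mathcal X$ on $B(x',2\rho)$.

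On this event the locality statements of Section~\ref{sec:prelim} apply. For $y\in\{x,x'\}$, after a translation of time, $\eta'=\iota_y\circ\eta$ on $J(y,\rho)$, and $Z'$ has the same increments as $Z$ there. By Lemma~\ref{lem:segment}, if $r$ is small then with probability at least $1-\alpha/2$ we have $B(y,r)\subset\eta(J(y,\rho))$ for both values of $y$. Let $E$ be the intersection of the two events.

On $E$, by \eqref{eq:once}, all visits of either curve to $B(y,r)$ take place in the corresponding interval. The translation of time therefore induces a conformal isomorphism from $p_\ep^{-1}(B(y,r))$ to $(p'_\ep)^{-1}(B(y,r))$, as noted at the end of Section~\ref{sec:construct}. Written in the coordinates $f_\ep$ and $f'_\ep$, this is the required map.
\end{proof}

\begin{lemma}\label{lem:zero}
Almost surely $\fm=0$.
\end{lemma}
\begin{proof}
Let $\fm_r(y)=\fm(B(y,r))/(\pi r^2)$. By Lemma~\ref{lem:energy}, $\E[|\fm_r(y)|^4]\le C$ whenever $B(y,r)\subset D$. Fix $x,x',\alpha$, and a small $r$, and take the coupling of Lemma~\ref{lem:couple}. Along a subsequence of $(\ep_k)$, the triple $(\psi_\ep,\psi'_\ep,\one_E)$ converges in law to a triple $(\psi,\psi',\one_E)$. The maps $\psi$ and $\psi'$ have the same law.

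Work on $E$, and let $B=B(y,r)$ with $y\in\{x,x'\}$. The sets $\psi_\ep^{-1}(B)$ and $(\psi_\ep')^{-1}(B)$ are uniformly bounded, since both limits fix $\infty$. They eventually contain any given compact subset of $\psi^{-1}(B)$ and $(\psi')^{-1}(B)$, respectively. By Montel's theorem, $g_\ep$ and $g_\ep^{-1}$ converge along a further subsequence to holomorphic maps $g$ and $\wt g$ on these two sets. They satisfy $\psi'\circ g=\iota_y\circ\psi$ and $\iota_y\circ\psi\circ\wt g=\psi'$. So each maps into the domain of the other, and they are mutually inverse.

Consequently $\fm_r'(x)=-\fm_r(x)$ and $\fm'_r(x')=\fm_r(x')$ on $E$. The variables $U=\fm_r(x)\overline{\fm_r(x')}$ and $U'=\fm'_r(x)\overline{\fm'_r(x')}$ have the same law, are bounded in $L^2$, and sum to $0$ on $E$. Therefore $2|\E[U]|=|\E[(U+U')\one_{E^c}]|\le C\sqrt\alpha$. We conclude that
\[
\lim_{r\to0}\E\big[\fm_r(x)\overline{\fm_r(x')}\big]=0\quad\text{for all distinct }x,x'\in D\setminus\{0\}.
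\]
For real $\varphi\in C_c(D)$, Fatou's lemma and dominated convergence give
\[
\E\Big[\Big|\int\varphi\,d\fm\Big|^2\Big]\le\liminf_{r\to0}\iint\varphi(x)\varphi(x')\,\E\big[\fm_r(x)\overline{\fm_r(x')}\big]\,dx\,dx'=0.\qedhere
\]
\end{proof}

\subsection{Identification of the limit}

We do not yet know that $\psi$ is injective, so some care is needed to use Lemma~\ref{lem:zero}.

\begin{lemma}\label{lem:holo}
Almost surely $\psi$ is holomorphic on $\psi^{-1}(D)$.
\end{lemma}
\begin{proof}
Choose a countable dense family of horizontal lines and one of vertical lines, on each of which $\psi|_{\psi^{-1}(D)}$ is locally absolutely continuous. The union $N\subset D$ of their images has zero area, so $\fe(N)=0$ by Lemma~\ref{lem:energy}. Every fiber of $\psi$ is a continuum, and a continuum with more than one point meets one of the lines. Hence $\psi$ is injective on $\psi^{-1}(D\setminus N)$.

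For compact $A\subset\psi^{-1}(D\setminus N)$ we get $\int_A\partial\psi\cdot\bar\partial\psi=\fm(\psi(A))=0$. Since $\nabla\psi=0$ a.e.\ on $\psi^{-1}(N)$, it follows that $\partial\psi\cdot\bar\partial\psi=0$ a.e.\ on $\psi^{-1}(D)$.

Let $\mathcal J=|\partial\psi|^2-|\bar\partial\psi|^2$ be the Jacobian, and let $\varphi\in C_c(D)$ be nonnegative. Mollifications of $\psi$ converge uniformly and in $W^{1,2}$ near the compact set $\psi^{-1}(\operatorname{supp}\varphi)$. As $\psi$ has degree $1$, this gives $\int\varphi(\psi)\mathcal J=\int\varphi$. On the other hand, the area formula for Sobolev maps \cite{Haj} gives
\[
\int\varphi(\psi)|\mathcal J|\le\int\varphi(z)\,\#\psi^{-1}(z)\,dz=\int\varphi.
\]
Thus $\mathcal J\ge0$ a.e. Together with $\partial\psi\cdot\bar\partial\psi=0$, this forces $\bar\partial\psi=0$ a.e. Weyl's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
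\step{Step 1. The limit is linear.}
For $b\in\N$, the map associated with $(h^b,\eta^b)$ and width $\ep/b$ is
\[
w\mapsto r_b^{-1}\psi_\ep(f_\ep(b)w).
\]
Take a joint subsequential limit in law of $\psi_\ep$, $\eta$, and all of the variables $r_b$ and $f_\ep(b)\in\sph$. The limit $w_b$ of $f_\ep(b)$ satisfies $\psi(w_b)=\eta(b)\notin\{0,\infty\}$, so $w_b\notin\{0,\infty\}$. By \eqref{eq:scale}, Lemma~\ref{lem:holo} applies to $r_b^{-1}\psi(w_b\cdot)$. Hence $\psi$ is holomorphic on $\psi^{-1}(r_bD)$ for each $b$, and so on $\psi^{-1}(\C)$.

The function $1/\psi$ is continuous near $\psi^{-1}(\infty)$ and holomorphic off its zero set, so it is holomorphic there by Rad\'o's theorem. Thus $\psi$ is a rational map of degree $1$ which fixes $0$ and $\infty$. It follows that $\psi(w)=\eta(1)w$. Since the subsequence was arbitrary, $\psi_\ep/\eta(1)$ converges to the identity uniformly on $\sph$, in probability. Evaluating at $f_\ep(z)$ gives the convergence in the theorem.

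\step{Step 2. The surface is the whole plane.}
By Brownian scaling, $(\Sigma_\ep,0,1)$ has the same law as $(\Sigma_1,0,1/\ep)$. If $\Sigma_1$ is a disk, then the hyperbolic distance in it from $0$ to $1/\ep$ tends to $\infty$. If this had positive probability, then with probability bounded away from $0$ the domain $\Omega_\ep$ would be a disk of radius less than $2$, and $\psi_\ep(2)=\infty$. This contradicts Step 1, so $\Omega_1=\C$ a.s. The vertical stretch $\Sigma_1\to\Sigma_\ep$ is quasiconformal by removability. Hence $\Omega_\ep=\C$ for all $\ep$ simultaneously.

\step{Step 3. Uniqueness.}
Let $f$ be another map as in the theorem. Then $f\circ f_\ep^{-1}$ is a continuous injection of $\C$ which is conformal off the trees. By removability it is affine, and by the normalization it is the identity.
\end{proof}

\section{Convergence on the sphere}\label{sec:sphere}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
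\step{Step 1. Existence and uniqueness.}
By Theorem~\ref{thm:LR}, the quotient of $S_\ep/\Z$ is the union of two Jordan domains glued conformally along the open annulus. It is therefore a Riemann sphere, and $f^\circ_\ep$ is its normalized uniformizing map. Uniqueness follows from removability as before.

\step{Step 2. Convergence in probability.}
For $k\ge4$ let $J_k=[1/k,1-1/k]$, and let $U_k$ be the interior of $\eta^\circ(J_k)$. These domains contain $0$ and $1$ and increase to $\C$. Extend the increments of $(L^\circ,R^\circ)$ on $J_k$ by independent Brownian increments to a process on $\R$. By absolute continuity, Theorem~\ref{thm:plane} applies to this process. We obtain maps $f_\ep^k$ which converge in probability to a curve $\eta^k$. By Section~\ref{subsec:lqg}, there is a conformal map $\varphi_k$ on $U_k$ with $\varphi_k\circ\eta^\circ=\eta^k$ on $(\eta^\circ)^{-1}(U_k)$.

Any sequence $\ep\to0$ has a subsequence along which $f_\ep^k\to\eta^k$ a.s.\ for all $k$. We work along it. By \eqref{eq:once}, $(\eta^\circ)^{-1}(U_k)\subset J_k$, so the two slow matings coincide over this set of times. Hence
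\[
g_\ep^k=f_\ep^\circ\circ(f_\ep^k)^{-1}\circ\varphi_k
\]
is defined and univalent on any given relatively compact subdomain of $U_k$, once $\ep$ is small. It omits $\infty$, and it takes the values $0$ and $1$ at points which converge to $0$ and $1$.

By Koebe's distortion theorem these maps form a normal family with univalent limits. Take a diagonal subsequence. The limits for different $k$ agree, since each is the limit of $f^\circ_\ep(t)$ viewed as a function of $\eta^\circ(t)$. Together they define a univalent function on $\C$ which fixes $0$ and $1$, and this must be the identity.

It follows that $f_\ep^\circ(z)-\eta^\circ(\re z)\to0$ uniformly on $\{z:|\eta^\circ(\re z)|\le M\}$, for each $M$. By Hurwitz's theorem, the image of this set eventually contains $B(0,M-1)$. The set is a union of fibers of $f^\circ_\ep$, so its complement is mapped outside $B(0,M-1)$. This gives uniform convergence in the metric $d$.

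\step{Step 3. A holomorphic family.}
For $\tau$ in the upper half-plane, the map $x+iy\mapsto x+\tau y$ has Beltrami coefficient $(1+i\tau)/(1-i\tau)$. Transport this coefficient to $\sph$ by $f_1^\circ$, recalling that the trees have zero area. Let $w_\tau$ be the solution of the Beltrami equation which fixes $0,1,\infty$. Set $F_\tau(t)=w_\tau(f^\circ_1(t))$ for $t\in\R/\Z$. By the Ahlfors--Bers theorem \cite{AB}, $F_\tau(t)$ is jointly continuous, and holomorphic in $\tau$.

By uniqueness, $F_{x+i\ep}$ is the bottom curve of the slow mating of width $\ep$ in which the top lamination has been rotated by $x$. The Brownian lamination is rotation invariant in law \cite{Ald}, and the two laminations are independent. Hence the law of the process $(F_{x+i\ep})_{\ep>0}$ does not depend on $x$.

By Step 2, for each $x$ this process converges in probability to a curve $\eta_x$ with the law of $\eta^\circ$. To prove the theorem, it is enough to show that it converges a.s.\ for almost every $x$.

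\step{Step 4. Boundary values.}
Let $J\subset\R/\Z$ be a nontrivial closed arc which avoids $0,1/3,2/3$. Fixed times are a.s.\ not identified with any other time. So on $J$, the curves $F_\tau$ and $\eta_x$ take values in $\C\setminus\{0,1\}$. Lift $(\tau,t)\mapsto F_\tau(t)$ through the universal covering $\D\to\C\setminus\{0,1\}$ to a map $\Phi_\tau(t)$. For $\delta>0$, the function
\[
u_\delta(\tau)=\sup\{|\Phi_\tau(s)-\Phi_\tau(t)|:s,t\in J,\ |s-t|\le\delta\}
\]
is continuous, bounded, and subharmonic.

We use three classical boundary theorems \cite{Tsu}, together with Fubini's theorem. For almost every $x$, the following hold a.s.\ as $\ep\to0$.
\begin{enumerate}[(i)]
\item By Fatou's theorem, $\Phi_{x+i\ep}(t)$ converges for each rational $t\in J$.
\item By the theorem of F.\ and M.\ Riesz, these limits are distinct. Indeed, for distinct rational $s,t$ the function $\Phi_\tau(s)-\Phi_\tau(t)$ is bounded, holomorphic, and not identically zero.
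\item By Littlewood's theorem, $u_\delta(x+i\ep)$ converges for each rational $\delta$.
\end{enumerate}

Fix such an $x$. The modulus of continuity of a lifted path in the hyperbolic metric of $\D$ does not depend on the lift, and it is continuous in the underlying path. Along a subsequence we have $F_{x+i\ep}\to\eta_x$ a.s. Hence the limit in (iii) is at most the hyperbolic modulus of continuity, at $\delta$, of a lift of $\eta_x|_J$. This tends to $0$ with $\delta$. Combining this with (i), we see that $\Phi_{x+i\ep}$ converges uniformly on $J$ as $\ep\to0$.

Along the same subsequence, the hyperbolic diameter of $\Phi_{x+i\ep}(J)$ is bounded. If the limit touched $\partial\D$, it would therefore be constant, contrary to (ii). So the limit takes values in $\D$, and $F_{x+i\ep}$ converges a.s., uniformly on $J$.

\step{Step 5. The normalization points.}
Repeat Step 4 with the maps normalized at three other rational times. The M\"obius transformations relating the two normalizations converge a.s., since by Step 4 the values of $F_{x+i\ep}$ at those three times converge to distinct points. We obtain a.s.\ uniform convergence near $0$, $1/3$, and $2/3$ as well. Finitely many of these arcs cover $\R/\Z$, which completes the proof.
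\end{proof}

\end{document}
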